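\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\mm}{minmax}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Comparison and limits in every signature]{Triangle comparison and limits of semi-Riemannian metrics in every signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C50, 53B30, 53C23}

\begin{abstract}
Alexander and Bishop characterized the semi-Riemannian curvature bounds $R\ge K$ and $R\le K$ by triangle comparisons inside normal neighborhoods. We carry these comparisons beyond normal neighborhoods and into limit spaces, in every signature and for geodesics of every causal character. We prove that the bounds are preserved when metrics converge uniformly, with no control of derivatives. The reason is that triangle comparisons hold on balls whose size depends only on $K$ and on the $C^0$ distance of the metric from a flat one. The signed distance functions on such balls form a precompact family, and their singular limits satisfy the same comparisons. For $R\ge0$ we also prove a global Toponogov theorem, which contains the Riemannian one for nonnegative curvature and applies to big bang Robertson-Walker spaces and their analogues of higher index. A min-max formula takes the place of the triangle inequality.
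\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main theorems}

A lower bound on the sectional curvature of a Riemannian manifold can be read off from its distance function. By Toponogov's theorem, the comparisons that express the bound remain valid far beyond the injectivity radius. They therefore survive limits in which all control of derivatives is lost, and this is the starting point of the theory of Alexandrov spaces \cite{BGP}.

A one-sided bound suited to indefinite metrics was studied by Andersson and Howard \cite{AH}. One writes $R\ge K$ if
\begin{equation}\label{eq:def}
R(v,w,v,w)\ge K\big(\langle v,v\rangle\langle w,w\rangle-\langle v,w\rangle^2\big)
\end{equation}
for all tangent vectors $v,w$, and $R\le K$ for the opposite inequality. Changing the sign of the metric turns $R\le K$ into $R\ge -K$, so it is enough to treat lower bounds. Alexander and Bishop \cite{AB} proved that \eqref{eq:def} is equivalent to comparisons of signed distances in triangles lying in normal neighborhoods. They proposed to pursue, in the semi-Riemannian setting, what such comparisons provide in the Riemannian one: global theorems, limit spaces and singularities.

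For \emph{timelike} triangles in \emph{Lorentz} signature, much of this program now exists. There are global comparison theorems \cite{H,BHNR} and a theory of singular spaces \cite{KS}. Timelike sectional curvature bounds are stable under Lorentzian Gromov-Hausdorff convergence \cite{MiS,MoS}. Timelike Ricci bounds are stable under uniform convergence of uniformly globally hyperbolic metrics \cite{MRS}. All of this work rests on the time separation, which is a supremum of lengths of curves. It does not reach spacelike geodesics, and it has no counterpart when both parts of the signature are at least $2$. To our knowledge, no limit theorem has been available for the full condition \eqref{eq:def}. We prove the following one.

\begin{thm}\label{thm:closed}
Let $g_i$ be smooth semi-Riemannian metrics on a manifold, converging locally uniformly to a smooth semi-Riemannian metric $g$. If every $g_i$ satisfies $R\ge K$ $(R\le K)$, then so does $g$.
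\end{thm}

The signature is arbitrary, and nothing is assumed about completeness or causality. The corresponding statement for Riemannian scalar curvature is a theorem of Gromov \cite{G}.

Normal neighborhoods of the $g_i$ may shrink to points, so Theorem \ref{thm:closed} requires comparisons that hold in the presence of conjugate points. For a geodesic $\gamma$ on $[0,1]$, let $E(\gamma)=\langle\gamma',\gamma'\rangle$ be its \emph{energy}. Following a suggestion in \cite[(1.5)]{AB}, we take the signed squared distance $E(x,y)$ to be the infimum of the energies of \emph{geodesics} from $x$ to $y$. A geodesic attaining it is a \emph{minimizer}. Put $\md_KE=(1-\cos\sqrt{KE})/K$ and $\md_0E=E/2$. The comparison we want, for a point $z$ and a geodesic $\sigma$, is the distributional inequality
\begin{equation}\label{eq:comp}
f''+KE(\sigma)f\le E(\sigma),\qquad f(t)=\md_K E(z,\sigma(t)).
\end{equation}
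It is an equation in the model spaces \cite[\S3]{AB}.

Write $\R^n=\R^p\times\R^q$, $v=(v^+,v^-)$, and $Q(v)=|v^+|^2-|v^-|^2$. Let $B(a,r)$ be the open Euclidean ball, and $B_r=B(0,r)$. A metric $g$ on a subset of $\R^n$ is \emph{$\eps$-flat} if $|g(v,v)-Q(v)|\le\eps|v|^2$ everywhere.

\begin{thm}\label{thm:uniform}
For each $n$ there are positive constants $\eps,\rho,C$ with the following property. Let $g$ be a smooth $\eps$-flat metric on $B_1\subset\R^n$ satisfying $R\ge K$, where $|K|\le\eps$. For $x,y\in B_\rho$, define $E(x,y)$ using the geodesics in $B_{2\rho}$. Then:
\begin{enumerate}
\item Minimizers exist, and $|E(x,y)-Q(y-x)|\le|x-y|^2/10$.
\item Inequality \eqref{eq:comp} holds for every $z\in B_\rho$ and every geodesic $\sigma$ in $B_\rho$.
\item The function $E$ and all minimizers are H\"older continuous, with exponent $1/2$ and constant $C$.
\end{enumerate}
\end{thm}

This yields singular spaces with curvature bounded below, in every signature. Given a symmetric function $E$ on $B_\rho\times B_\rho$, a \emph{segment} from $x$ to $y$ is a curve $\sigma$ joining them such that $E(\sigma(s),\sigma(t))=(s-t)^2E(x,y)$, and such that \eqref{eq:comp} holds for all $z$, with $E(\sigma)=E(x,y)$.

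\begin{cor}\label{cor:limits}
Let $g_i$ be metrics as in Theorem \ref{thm:uniform}, with the same $Q$ and $K$. A subsequence of the functions $E_i$ converges uniformly to a function $E$, for which any two points of $B_{\rho/2}$ are joined by a segment. On a triangle of such segments, the signed distance between any two points is at least that of the corresponding points on the model triangle of curvature $K$. If the $g_i$ converge uniformly to a Lipschitz metric $g$, then the whole sequence $E_i$ converges, and $E$ depends only on $g$.
\end{cor}

These results are derived from a global theorem. Its hypothesis extends completeness of a Riemannian metric.

\begin{defn}\label{def:gauge}
A \emph{gauge at $o\in M$} is a continuous function $\theta$ on $M$ such that:
\begin{enumerate}
\item[(G1)] $\theta(o)=0$, and $\theta$ is differentiable at $o$ with $d\theta=0$.
\item[(G2)] $g+\Hess\theta$ is positive definite. That is, for some Riemannian norm $|\cdot|_*$, the distributional inequality $(\theta\circ\gamma)''+\langle\gamma',\gamma'\rangle\ge|\gamma'|_*^2$ holds on every geodesic.
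\item[(G3)] $\theta$ is unbounded above on every geodesic $\gamma:[0,b)\to M$, $b<\infty$, that does not extend to $b$.
\end{enumerate}
\end{defn}

Condition (G3) holds if $M$ is geodesically complete, and also if $\theta$ has compact sublevel sets (Lemma \ref{lem:trap}). On a complete Riemannian manifold, $\theta=0$ is a gauge. On $\R^n$ with the metric $Q$, the function $|x^-|^2$ is a gauge at $0$.

\begin{thm}\label{thm:global}
Let $M$ be a connected semi-Riemannian manifold with $R\ge0$ that has a gauge at $o$. Define $E(o,\cdot)$ using all geodesics of $M$. Then every point is joined to $o$ by a minimizer, $E(o,\cdot)$ is continuous, and \eqref{eq:comp} holds with $K=0$ and $z=o$ along every geodesic of $M$.
\end{thm}

If there is a gauge at each point, the comparisons of \cite{AB} therefore hold for all triangles of minimizers, of any size and causal type. Alexander and Karr \cite{AK} obtained geodesic connectedness from proper convex functions with a single critical point. A gauge need not be convex in spacelike directions, and $M$ need not be contractible.

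Some questions remain open. We prove the global theorem only for $K=0$. We also do not know whether the limit in Corollary \ref{cor:limits} is unique when $g$ is merely continuous.

\subsection{Approach}

There are two main obstacles. The first is that, for an indefinite metric, a geodesic is a critical point of the energy with infinite index and coindex. There is no triangle inequality. It is not even clear that $E(o,\cdot)$ is continuous, since the geodesic of least energy might disappear at a caustic.

We regard $h=E(o,\cdot)/2$ as a solution of $\langle\nabla h,\nabla h\rangle=2h$. We continue it across the boundary of a known region by one short step, maximizing over timelike coordinates and minimizing over spacelike ones. Min-max solutions of nonconvex Hamilton-Jacobi equations go back to Chaperon \cite{C}. See \cite{W} for their iteration and \cite{B} for semiconcave data. For general Hamiltonians, continuation in this way leads to solutions that do not follow global characteristics; compare \cite{Ro}. Our key observation is that the curvature bound prevents this. It forces the difference of the final velocities of two minimizers to have nonnegative square, and as a result every value produced by the min-max step comes from an unbroken geodesic issuing from $o$.

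The second obstacle is that the orthogonal group is noncompact, so $\eps$-flatness does not control velocities. Indeed, let $A$ generate a boost, and let $\beta$ be constant near $-\infty$ with $|\beta'|\le\eps$. The pullback of $Q$ by $x\mapsto e^{\beta(\log|x|)A}x$ is flat and $O(\eps)$-flat. Yet the Euclidean speed of a geodesic can change by an arbitrarily large factor. (This is the indefinite form of the spirals familiar from \cite{J}.)

We therefore argue by induction on scale. Convex functions at one scale provide gauges, so Theorem \ref{thm:global} gives concave distance functions. A min-max formula shows that these are close to the flat ones. From them we build a convex function at twice the scale. This last construction adapts the strainers of \cite{BGP} and Perelman's concave functions \cite{P}.

\subsection{Outline of paper}

Three preliminary tools are collected in \S\ref{sec:prelim}, and Theorem \ref{thm:global} is proved in \S\ref{sec:global}. The induction on scale occupies \S\ref{sec:scale}. In \S\ref{sec:proofs} we prove Theorem \ref{thm:uniform}, Corollary \ref{cor:limits} and Theorem \ref{thm:closed}, using cones to pass from $K=0$ to general $K$. Examples are given in \S\ref{sec:examples}.

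\section{Concave functions and saddles}\label{sec:prelim}

We abbreviate $\langle v,v\rangle$ to $v^2$, and reserve $|v|$ for the Euclidean norm in coordinates. In a convex normal neighborhood, $\log_a$ is the inverse of $\exp_a$, and $e(x,y)=\frac12(\log_xy)^2$. The gradient of $e(\cdot,y)$ at $x$ is $-\log_xy$.

A continuous function $u$ on an open set is \emph{$1$-concave} if $u(\sigma(t))-\frac12(\sigma')^2t^2$ is concave for every geodesic $\sigma$ in that set. This is a local property, preserved by finite minima and uniform limits. Such a function is locally Lipschitz. At each point $y$ of differentiability, with $\xi=\nabla u(y)$, it satisfies
\begin{equation}\label{eq:support}
u(\exp_yw)\le u(y)+\langle\xi,w\rangle+\tfrac12w^2
\end{equation}
whenever the geodesic $\exp_y(tw)$, $0\le t\le1$, lies in the domain of $u$. Passing to limits, $u$ is locally the minimum of a compact family of smooth functions. Thus $u$ is semiconcave in coordinates.

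We use the standard facts about semiconcave functions \cite[Ch.~3]{CS}. The set $\partial u(y)$ of supergradients is nonempty, compact and convex, and its graph is closed. It is the convex hull of the limits of gradients at nearby points. For the minimum of a compact family of smooth functions, it is the convex hull of the gradients of the members that are minimal at $y$. For $1$-concave $u$, inequality \eqref{eq:support} holds for every $\xi\in\partial u(y)$.

From \cite[Corollary 4.6]{AB} we need the following: \emph{if $R\ge0$, then $e(x,\cdot)$ is $1$-concave on a convex normal neighborhood.} By \eqref{eq:support}, it follows that in such a neighborhood
\begin{equation}\label{eq:hinge}
e(x,y)\le\tfrac12(\log_ax-\log_ay)^2 .
\end{equation}

Let $N=\{y\in\R^n:|y^+|\le r,\ |y^-|\le r\}$, and let $J$ be the matrix of $Q$. For continuous $G$ on $N$, put
\[
\mm G=\min_{y^+}\max_{y^-}G(y).
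\]
This is monotone in $G$. Call a smooth function $G$ a \emph{saddle} if $\|D^2G-J\|\le1/5$ on $N$ and $|DG(0)|\le r/10$.

\begin{lem}[Saddle Lemma]\label{lem:saddle}
Let $G$ be the minimum of a $C^2$-compact family of saddles $G_\alpha$ with $|DG_\alpha(0)|\le\beta\le r/10$. Then $\mm G=G(y)$ for a point $y$ with $|y|\le2\beta$ and $0\in\partial G(y)$. A single saddle has exactly one critical point, and $\mm G$ is its value there.
\end{lem}

\begin{proof}
We have $|DG_\alpha(y)-Jy|\le|y|/5+\beta<r/2$. So on the boundary of $N$, every $G_\alpha$ decreases outward in $y^-$ where $|y^-|=r$, and increases outward in $y^+$ where $|y^+|=r$. Hence the min-max is attained at an interior point $y_*$.

Each $G_\alpha-|y^+|^2$ is concave. Therefore so are $G-|y^+|^2$ and $V-|y^+|^2$, where $V(y^+)=\max_{y^-}G$. Since $V$ has an interior minimum at $y_*^+$, its only supergradient there is $0$. Thus
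\[
G(y)\le V(y^+)\le G(y_*)+|y^+-y_*^+|^2,
\]
and $0\in\partial G(y_*)$. So $0$ is a convex combination of the $DG_\alpha(y_*)$, which gives $|y_*|\le|y_*|/5+\beta$. For a single saddle, $JDG$ differs from the identity by a $\frac15$-Lipschitz map, and so is injective.
\end{proof}

A continuous function $\theta$ is \emph{strictly convex} if $(\theta\circ\gamma)''\ge|\gamma'|_*^2$ on all geodesics, for some Riemannian norm. This is also a local property, preserved by finite maxima.

\begin{lem}\label{lem:trap}
Suppose an open set $U$ carries a function $\theta$ that is strictly convex or satisfies \textup{(G2)}. Then a geodesic $\gamma:[0,b)\to U$, $b<\infty$, that stays in a compact subset of $U$ extends past $b$.
\end{lem}

\begin{proof}
Put $s=|\gamma'|_*$. On the compact set, $|s'|\le As^2$ for some constant $A$. There is a bounded function $G$, namely $\theta\circ\gamma$ or $\theta\circ\gamma+\frac12(\gamma')^2t^2$, with $G''\ge s^2$. Then $AG'-s$ is nondecreasing, so $s\le AG'+\text{const}$ near $b$, and $\int s<\infty$. Since $(\log s)'\le As$, the speed $s$ is bounded, and $\gamma$ extends.
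\end{proof}

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

In this section $R\ge0$, and $\theta$ is a gauge at $o$. Note that $-\theta$ is $1$-concave. Put $h=E(o,\cdot)/2$, with the value $+\infty$ at points not reached by geodesics from $o$. We must show that $h$ is finite, attained and $1$-concave.

For $v\in T_oM$ let $\gamma_v(t)=\exp_o(tv)$, and set
\[
F_v(t)=\tfrac12t^2v^2+\theta(\gamma_v(t)).
\]
Then $F_v(0)=F_v'(0)=0$ and $F_v''\ge|\gamma_v'|_*^2$. In particular, $F_v$ is convex and nondecreasing for $t\ge0$. Let $\Gamma_c$ be the set of $v$ for which $F_v(1)$ is defined and at most $c$.

\begin{lem}\label{lem:compact}
The sets $\Gamma_c$ are compact, and shrink to $\{0\}$ as $c\to0$.
\end{lem}

\begin{proof}
Choose $a>0$ such that for $|v|_*\le a$, the geodesic $\gamma_v$ exists on $[0,1]$ with speed at least $|v|_*/2$. Then $F_v(1)\ge|v|_*^2/8$ for $|v|_*\le a$. By convexity, $F_v(1)\ge a|v|_*/8$ for larger $v$. It remains to show that $\Gamma_c$ is closed. If $v$ is a limit of points of $\Gamma_c$, then $F_v\le c$ wherever it is defined in $[0,1]$. By (G3), it is defined on all of $[0,1]$.
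\end{proof}

Thus $h$ is attained wherever it is finite, and $\{h+\theta\le c\}=\exp_o\Gamma_c$ is compact. In particular, $h$ is lower semicontinuous. For $c>0$ define
\[
u_c=\min(h,\,c-\theta).
\]
Let $U$ be a convex normal neighborhood of $o$. If $c$ is small, then $\Gamma_c\subset\log_oU$. In that case $u_c=\min(e(o,\cdot),c-\theta)$ on $U$, and $u_c=c-\theta$ outside a compact subset of $U$. So $u_c$ is $1$-concave for small $c$. It also follows that for every $c>0$, we have $u_c=h=e(o,\cdot)$ near $o$.

Now fix $c>0$ \emph{such that $u=u_c$ is $1$-concave}. The set $\Omega=\{h+\theta<c\}=\{u+\theta<c\}$ is open. Let $P\subset TM$ consist of the pairs $(\gamma(1),\gamma'(1))$, where $\gamma$ is a minimizer from $o$ ending in $\{h+\theta\le c\}$. These minimizers are the $\gamma_v$ with $v\in\Gamma_c$ and $v^2/2=u(\gamma_v(1))$, so $P$ is compact. Write $P_y$ for its fiber over $y$.

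\begin{lem}\label{lem:super}
Initial segments of these minimizers are minimizers, and $P_y\subset\partial u(y)$. If $y\in\Omega$, then $\partial u(y)$ is the convex hull of $P_y$, and
\begin{equation}\label{eq:sub}
\xi^2\le2h(y)\quad\text{for all }\xi\in\partial u(y).
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma$ be such a minimizer. The concave function $u(\gamma(t))-\frac12t^2E(\gamma)$ vanishes near $0$ and at $1$, hence identically. Since $u\le h$, initial segments are minimizers.

Let $0<t<1$, $y=\gamma(t)$ and $\xi\in\partial u(y)$. Then $\langle\xi,\gamma'(t)\rangle=tE(\gamma)$. So \eqref{eq:support} is an equality at $w=-t\gamma'(t)$, where $\exp_yw=o$. Differentiating in $w$ and using $du(o)=0$ gives $\xi=t\gamma'(t)$. Letting $t\to1$, we get $\gamma'(1)\in\partial u(\gamma(1))$.

Consequently, every gradient of $u$ in $\Omega$ belongs to $P$. By compactness so does every limit of gradients, which proves the claim about convex hulls. Finally, for $\xi,\xi'\in P_y$, inequality \eqref{eq:support} with $w=-\xi'$ reads $0\le2h(y)-\langle\xi,\xi'\rangle$. Taking convex combinations gives \eqref{eq:sub}.
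\end{proof}

\begin{prop}\label{prop:extend}
If $h(x_0)+\theta(x_0)=c$, then $h$ is finite and $1$-concave near $x_0$.
\end{prop}

\begin{proof}
Put $h_0=h(x_0)$. Use normal coordinates at $x_0$ in which $g=Q$ at the origin. Let $L>0$ be a Lipschitz constant for $\theta$ near $x_0$. Take a box $N$ as in \S\ref{sec:prelim}, inside a convex normal neighborhood. For $(a,\eta)\in P$ with $a\in N$, define on $N$
\[
\psi_{a,\eta}(y)=\tfrac12(\eta+\log_ay)^2,\qquad \bar h=\min_{(a,\eta)}\psi_{a,\eta}.
\]
By \eqref{eq:support} and Lemma \ref{lem:super}, we have $\bar h\ge u$, and $\bar h=h$ on $N\cap\{h+\theta\le c\}$. We choose $N$ so small that:
\begin{enumerate}
\item[(a)] for $a,x,y\in N$, the coordinate Hessians in $y$ of $e(y,x)$ and of $\frac12(\log_ay-\log_ax)^2$ are within $1/10$ of $J$;
\item[(b)] all gradients of all $\psi_{a,\eta}$ on $N$ lie within $c/(2L)$ of $P_{x_0}$.
\end{enumerate}
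Condition (b) can be met because $P$ is compact.

Now let $\delta>0$ be small, and let $V=\{|x|<\delta^2\}$. The constants in the $O$-terms below do not depend on $\delta$. For a continuous function $\phi$ on $N$ and $x\in V$, put
\[
T\phi(x)=\mm\big(\phi+e(\cdot,x)/\delta\big),\qquad H=(1+\delta)\,T\bar h .
\]
The function $H$ is continuous on $V$. We shall show that $H$ is $1$-concave and equals $h$ near $x_0$.

If $\phi$ is a convex combination of the $\psi_{a,\eta}$, then $\delta\phi+e(\cdot,x)$ is a saddle whose derivative at $0$ is $O(\delta)$. By the Saddle Lemma, for each $x\in V$ there are $y=O(\delta)$ and $\xi\in\partial\bar h(y)$ with
\begin{equation}\label{eq:foot}
x=\exp_y(\delta\xi),\qquad H(x)=(1+\delta)\big(\bar h(y)+\tfrac\delta2\xi^2\big).
\end{equation}

\emph{Step 1: $H\le\bar h$ on $V$.} Let $\psi=\psi_{a,\eta}$. By \eqref{eq:hinge} and monotonicity,
\[
T\bar h(x)\le\mm\Big(\psi+\frac1{2\delta}(\log_a(\cdot)-\log_ax)^2\Big).
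\]
The function on the right is $1/\delta$ times a saddle, so its min-max is a critical value. In the variable $w=\log_a(\cdot)$, it is the quadratic function $\frac12(\eta+w)^2+\frac1{2\delta}(w-\log_ax)^2$. The only critical value of this function is $\psi(x)/(1+\delta)$. Thus $H\le\psi$.

\emph{Step 2: the point $y$ in \eqref{eq:foot} lies in $\Omega$.} We have $\bar h(x)=h_0+O(\delta^2)$. Step 1 and the semiconcavity of $\bar h$ give, respectively,
\[
\bar h(y)+\tfrac\delta2\xi^2\le(1-\delta)h_0+O(\delta^2),\qquad
\bar h(y)+\delta\xi^2\ge h_0-O(\delta^2).
\]
Eliminating $\xi^2$,
\begin{equation}\label{eq:hy}
\bar h(y)\le(1-2\delta)h_0+O(\delta^2).
\end{equation}
Next, $y=-\delta\xi+O(\delta^2)$. By (b), $\xi$ is within $c/(2L)$ of a convex combination of final velocities $\gamma_j'(1)$ of minimizers ending at $x_0$. In our coordinates, $-\delta\gamma_j'(1)=\gamma_j(1-\delta)$. Convexity of the functions $F_v$ gives
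\[
\theta(\gamma_j(1-\delta))\le(1-\delta)c-(1-\delta)^2h_0 .
\]
Since $\theta$ is semiconvex and $L$-Lipschitz, it follows that
\[
\theta(y)\le(1-\delta/2)c-(1-2\delta)h_0+O(\delta^2).
\]
Adding \eqref{eq:hy}, we get $u(y)+\theta(y)\le\bar h(y)+\theta(y)<c$, once $\delta$ is small enough. We fix such a $\delta$, small enough also for Step 3.

Thus $\bar h=h=u$ near $y$. By Lemma \ref{lem:super},
\[
\xi=\sum\lambda_i\xi_i,\qquad \xi_i\in P_y,\quad\lambda_i>0,\quad\sum\lambda_i=1 .
\]
Write $\psi_i=\psi_{y,\xi_i}$, and
\[
\phi=\sum\lambda_i\psi_i=h(y)+\langle\xi,\log_y(\cdot)\rangle+e(y,\cdot).
\]

\emph{Step 3: $H$ is $1$-concave.} We have $\phi\ge\bar h$, and $y$ is the critical point of $\delta\phi+e(\cdot,x)$. So $(1+\delta)T\phi\ge H$, with equality at $x$. It suffices to show that this upper support function is smooth, with Hessian at most $g$ at $x$.

Smoothness follows from the implicit function theorem. The gradient of $T\phi$ at $\exp_{y'}(\delta\nabla\phi(y'))$ is the velocity at $t=\delta$ of the geodesic $\exp_{y'}(t\nabla\phi(y'))$. Also $\Hess\phi=g$ at $y$. Hence the Hessian of $T\phi$ at $x$ is the operator $A(\delta)$ defined by $A(t)Y(t)=Y'(t)$, where $Y$ runs over the Jacobi fields along $\sigma(t)=\exp_y(t\xi)$ with $Y'(0)=Y(0)$. Since $\xi$ is bounded and $\delta$ is small, $A$ is defined on $[0,\delta]$. It is self-adjoint and satisfies
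\[
A'+A^2+R_{\sigma'}=0,\qquad A(0)=I,
\]
where $\langle R_{\sigma'}X,X\rangle=R(\sigma',X,\sigma',X)\ge0$.

Put $S=I/(1+t)-A$ and $W=\frac12(I/(1+t)+A)$. Then $S'=R_{\sigma'}-SW-WS$. For any solution of $X'=WX$ we therefore have
\[
\langle SX,X\rangle'=\langle R_{\sigma'}X,X\rangle\ge0 .
\]
Since $S(0)=0$ and $X(\delta)$ is arbitrary, $(1+\delta)\langle A(\delta)X,X\rangle\le X^2$ for all $X$, as required.

\emph{Step 4: $h\le H$ on $V$.} Since $h$ is lower semicontinuous and $H$ is continuous, we may assume that $H$ is differentiable at $x$. By \eqref{eq:foot} and \eqref{eq:sub},
\[
\sum\lambda_i\big(\psi_i(x)-H(x)\big)=\tfrac\delta2\big(\xi^2-2h(y)\big)\le0 .
\]
By Step 1, $\psi_i\ge H$ on $V$. So every $\psi_i$ touches $H$ from above at $x$, and the differentials
\[
d\psi_i(x)=\langle\xi_i+\delta\xi,\ d\log_y(\cdot)\rangle
\]
all coincide. Hence all the $\xi_i$ are equal, and $\xi\in P_y$. Prolong the corresponding minimizer by the factor $1+\delta$. This gives a geodesic from $o$ to $x$ of energy $(1+\delta)^2\xi^2=2H(x)$.

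\emph{Step 5: $H\le h$ near $x_0$.} By Steps 1 and 4, $H=h$ on $V\cap\Omega$. So $h|_\Omega$ and $H$ together define a $1$-concave function on $\Omega\cup V$, equal to $e(o,\cdot)$ near $o$. It follows that $H(x)\le\frac12E(\gamma)$ for every geodesic $\gamma$ in $\Omega\cup V$ from $o$ to $x\in V$.

Suppose that $x_k\to x_0$ and $h(x_k)<H(x_k)$. Since $H(x_0)\le h_0$, Lemma \ref{lem:compact} shows that minimizers to $x_k$ subconverge to some $\gamma_v$ with $v\in\Gamma_c$, ending at $x_0$. We have $F_v(t)\le tc$, so $\gamma_v([0,1))\subset\Omega$. Thus $\gamma_v$, and with it some minimizer to an $x_k$, lies in $\Omega\cup V$. This contradicts $h(x_k)<H(x_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
If $u_c$ is $1$-concave, then so is $u_{c'}=\min(u_c,c'-\theta)$ for $c'<c$. So the set of $c>0$ for which $u_c$ is $1$-concave is a nonempty initial interval. It is closed in $(0,\infty)$, because $|u_c-u_{c'}|\le|c-c'|$.

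If $c$ is in this interval, then by Proposition \ref{prop:extend}, $h$ is $1$-concave on a neighborhood of $\{h+\theta\le c\}$. By compactness, this neighborhood contains $\{h+\theta\le c'\}$ for some $c'>c$. Then $u_{c'}$ is $1$-concave. So the interval is all of $(0,\infty)$.

If $h(y)<\infty$, then $u_c=h$ on a fixed neighborhood of $y$ for all large $c$. By \eqref{eq:support}, $u_c(\exp_yw)$ is bounded above as $c\to\infty$, so $h(\exp_yw)<\infty$. Any point is joined to $o$ by a broken geodesic. Hence $h$ is finite everywhere, and agrees locally with $u_c$ for large $c$.
\end{proof}

In particular, Lemma \ref{lem:super} holds for $u=h$ at every point of $M$.

\section{Convex functions on almost flat balls}\label{sec:scale}

In this section $g$ is a smooth $\eps$-flat metric with $R\ge0$. The number $\eps>0$ is small depending on $n$, and constants in $O$-terms depend only on $n$.

Call a ball $B(a,s)$ \emph{round} if it carries a strictly convex function $\theta\ge0$ that is a positive multiple of $|x-a|^2$ near $a$ and satisfies
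\[
\big|\theta(x)-|x-a|^2\big|\le10^{-6}s^2 .
\]

\begin{prop}\label{prop:double}
Suppose that $g$ is defined on $B_{5r}$, and that every ball $B(a,s)$ with $|a|\le4r$ and $s\le r$ is round. Then $B_{2r}$ is round.
\end{prop}

Until this is proved, we assume its hypothesis, and rescale coordinates and metric so that $r=10^6$.

\subsection{Geodesics}
A geodesic $\gamma$ from $x$ to $y$ is \emph{straight} if
\[
|\gamma(t)-(1-t)x-ty|\le|x-y|/100\qquad(0\le t\le1).
\]
We call $|x-y|$ its \emph{chord}.

\begin{lem}\label{lem:straight}
Every geodesic in $B_{3r}$ of Euclidean diameter at most $10^4$ is straight. A straight geodesic on $[0,1]$ that starts in $B_{2.5r}$ and has chord $d\le10^3$ extends to a straight geodesic on $[0,2]$, with chord at most $2.1d$.
\end{lem}

\begin{proof}
Let $\gamma$ have diameter $d$, with $0<d\le10^4$. Put $m=(1-t)x+ty$ and $\mu=|\gamma(t)-m|$. Choose $a$ at distance $98d$ from $m$, on the side opposite to $\gamma(t)$. The round ball $B(a,100d)$ contains $\gamma$. Convexity of its function $\theta$ gives
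\[
(98d+\mu)^2\le(1-t)|x-a|^2+t|y-a|^2+\frac{d^2}{50}\le(98d)^2+\frac{d^2}4+\frac{d^2}{50}.
\]
So $\mu\le d/700$ for every $t$. Then $d\le|x-y|+d/350$, and $\gamma$ is straight.

For the second claim, consider an extension to $[0,T]$, $1\le T\le2$, with chord $d_T$. As long as its diameter is at most $10^4$, it is straight. Then $d\ge0.49\,d_T$, and the diameter is at most $1.02\,d_T\le2.1d$. By continuity this bound persists. So $\gamma$ stays in a compact subset of the round ball $B(\gamma(0),r)$, and Lemma \ref{lem:trap} applies.
\end{proof}

Let $o\in B_{2.5r}$, and let $\theta$ be the function on the round ball $B(o,s)$, $s=10^3$. Let $D$ be the component of $\{\theta<s^2/4\}$ that contains $o$. Then $B(o,499)\subset D\subset B(o,501)$. For large $\lambda$, the function $\lambda\theta/(s^2/4-\theta)$ is a gauge at $o$ on $D$, by Lemma \ref{lem:trap}. So Theorem \ref{thm:global} applies to $D$.

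All geodesics in $D$ are straight, and all straight geodesics from $o$ to points of $B(o,400)$ lie in $D$. Accordingly, in this section we define $E(x,y)$ using straight geodesics. Then $E$ is symmetric, minimizers exist for $|x-y|<400$, and
\[
h_o=\tfrac12E(o,\cdot)
\]
is $1$-concave on $B(o,400)$ and satisfies the conclusions of Lemma \ref{lem:super}.

\subsection{The min-max formula}
For a pair $x,y$ put $\bar m=(x+y)/2$, and let $B_{xy}$ be the closed ball with center $\bar m$ and radius $|x-y|$. For a function $E$ of two points, define
\[
\cS E(x,y)=2\min_{z^+}\max_{z^-}\big(E(x,z)+E(z,y)\big),\qquad|z^\pm-\bar m^\pm|\le\frac{|x-y|}{20}.
\]
The pairs $x,z$ and $z,y$ occurring here have distance at most $0.58|x-y|$, and their balls lie in $B_{xy}$. The operator $\cS$ is monotone. Let $Q_1$ be a constant quadratic form that is positive definite on $\R^p$ and negative definite on $\R^q$. Then $\cS$ fixes the function $Q_1(y-x)$, because
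\begin{equation}\label{eq:para}
2Q_1(z-x)+2Q_1(y-z)=Q_1(y-x)+4Q_1(z-\bar m).
\end{equation}

\begin{lem}\label{lem:minmax}
If $|x-y|\le100$ and $B_{xy}\subset B_{2.4r}$, then
\begin{equation}\label{eq:minmax}
E(x,y)=\cS E(x,y),\qquad|E(x,y)-Q(y-x)|\le2\eps|x-y|^2 .
\end{equation}
Moreover, if $Q_1$ is a constant $\eps$-flat form and $\|g-Q_1\|\le\beta$ on $B_{xy}$, where $0<\beta\le2\eps$, then
\begin{equation}\label{eq:frozen}
|E(x,y)-Q_1(y-x)|\le2\beta|x-y|^2 .
\end{equation}
\end{lem}

\begin{proof}
For sufficiently close pairs, $E=2e$, and the estimate in \eqref{eq:minmax} holds because $g$ is smooth. So we may argue by induction, assuming that estimate for all such pairs of distance at most $0.6|x-y|$. It suffices to prove $E(x,y)=\cS E(x,y)$. The estimate for $x,y$ then follows by monotonicity, on comparing with the forms $Q\pm2\eps|\cdot|^2$.

Let $m$ be the midpoint of a minimizer $\gamma$ from $x$ to $y$. Then $|m-\bar m|\le|x-y|/100$. The vectors $\pm\frac12\gamma'(\frac12)$ are supergradients at $m$ of $h_x$ and $h_y$ respectively. Apply \eqref{eq:support} to both functions along a minimizer from $m$ to $z$, and add:
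\[
E(x,z)+E(z,y)\le\tfrac12E(x,y)+2E(m,z).
\]
If $z^+=m^+$, then $E(m,z)\le0$ by the inductive estimate. Hence $\cS E(x,y)\le E(x,y)$.

Conversely, fix $z^+$, and let $z^-$ maximize $E(x,z)+E(z,y)$. By \eqref{eq:para} and the inductive estimate, this is an interior maximum. So there are $\xi\in\partial h_x(z)$ and $\eta\in\partial h_y(z)$ whose sum is $g$-orthogonal to $\{0\}\times\R^q$. That is a maximal negative definite subspace, so $(\xi+\eta)^2\ge0$. With \eqref{eq:sub} we get
\[
-\langle\xi,\eta\rangle\le\tfrac12(\xi^2+\eta^2)\le h_x(z)+h_y(z).
\]
The vector $\eta$ is a convex combination of final velocities of minimizers from $y$ to $z$. Apply \eqref{eq:support} to $h_x$ backward along each of them, and average:
\[
h_x(y)\le h_x(z)-\langle\xi,\eta\rangle+h_y(z)\le E(x,z)+E(z,y).
\]
Hence $E(x,y)\le\cS E(x,y)$.

Finally, \eqref{eq:frozen} holds for sufficiently close pairs in $B_{xy}$. It passes to larger pairs by $E=\cS E$ and monotonicity.
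\end{proof}

\subsection{Doubling the scale}
Although supergradients need not be close to the flat ones as coordinate vectors, their inner products are close to the flat ones. We write $Q(\cdot,\cdot)$ for the bilinear form of $Q$.

\begin{lem}\label{lem:gram}
Let $x\in B_{2.2r}$ and $|a-x|,|b-x|\le2$. If $\xi\in\partial h_a(x)$ and $\zeta\in\partial h_b(x)$, then
\[
\langle\xi,\zeta\rangle=Q(x-a,x-b)+O(\eps).
\]
\end{lem}

\begin{proof}
Move the origin to $x$. By linearity, we may assume that $\xi=\gamma'(1)$ for a minimizer $\gamma$ from $a$ to $x$. Then $\xi^2=Q(a)+O(\eps)$. By Lemma \ref{lem:straight}, $y=\gamma(2)$ exists and $|y-a|\le5$. For $|z|\le5$, the $1$-concavity of $h_z$ gives
\[
h_z(a)+h_z(y)-2h_z(0)\le\xi^2 .
\]
By \eqref{eq:minmax}, this becomes
\[
-2Q(z,a+y)+Q(y-a,a+y)\le O(\eps).
\]
Choose $z$ with $Q(z,a+y)=-5|a+y|$. It follows that $y=-a+O(\eps)$. Now apply \eqref{eq:support} to $h_b$, with $w=-\xi$ and with $w=\xi$:
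\[
h_b(y)-h_b(0)-\tfrac12\xi^2\le\langle\zeta,\xi\rangle\le h_b(0)-h_b(a)+\tfrac12\xi^2 .
\]
By \eqref{eq:minmax}, both bounds equal $Q(a,b)+O(\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:double}]
Let $e_j$ be the standard basis, and put $s_j=Q(e_j)=\pm1$, $\kappa=1/(4n)$ and $\Lambda=6nr$. For $c\in B_{2r}$, define on $B(c,\kappa)$
\begin{gather*}
f_j^\pm=-h_{c\pm e_j},\qquad\Phi^j=\tfrac12s_j(f_j^+-f_j^-),\qquad
\Delta=Q(\Phi)+\frac1n\sum_j(f_j^++f_j^-+s_j),\\
\theta_c=|c|^2+2c\cdot\Phi+\tfrac12|\Phi|^2+\Lambda\Delta .
\end{gather*}
By \eqref{eq:minmax}, $\Phi=x-c+O(\eps)$ and $\Delta=O(\eps)$. Hence
\begin{equation}\label{eq:thetac}
\theta_c(x)=|x|^2-\tfrac12|x-c|^2+O(\eps).
\end{equation}

We claim that $\theta_c$ is strictly convex. It is a quadratic polynomial in the $f_j^\pm$, with partial derivatives
\[
\frac\Lambda n\pm\Big(s_jc^j+\frac{s_j}2\Phi^j+\Lambda\Phi^j\Big).
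\]
These are positive, since $|\Phi|\le1/(2n)$, and their sum is $2\Lambda$. Along a geodesic $\gamma$ we have $(f_j^\pm\circ\gamma)''\ge-(\gamma')^2$ as measures. Therefore
\begin{equation}\label{eq:second}
(\theta_c\circ\gamma)''\ge|w|^2+2\Lambda\big(Q(w)-(\gamma')^2\big),\qquad w=(\Phi\circ\gamma)'.
\end{equation}
At almost every time, $w^j=\langle X_j,\gamma'\rangle$, where $X_j=\frac12s_j(\xi_j^--\xi_j^+)$ and $\xi_j^\pm$ is any supergradient of $h_{c\pm e_j}$. By Lemma \ref{lem:gram}, the Gram matrix of the $X_j$ is $J+O(\eps)$. So the $X_j$ form a basis, and
\[
(\gamma')^2=Q(w)+O(\eps)|w|^2 .
\]
Thus the right side of \eqref{eq:second} is at least $|w|^2/2$. The $X_j$ are locally bounded, so locally $|\gamma'|$ is at most a constant times $|w|$. This constant depends on $g$, but its size plays no role. The claim follows.

Let $c$ run over a finite $\kappa/10$-net of $B_{2r}$, and put
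\[
\theta_1(x)=\max\{\theta_c(x):|x-c|<\kappa\}.
\]
By \eqref{eq:thetac}, centers with $|x-c|\ge\kappa/2$ do not attain the maximum. So $\theta_1$ is strictly convex on $B_{2r}$, and $|\theta_1-|x|^2|\le1$.

It remains to adjust $\theta_1$ near $0$. Let $\theta_0$ be the function on the round ball $B_r$. Put $\theta=\max(r^{-2}\theta_0,\theta_1-2)$ on $B_r$, and $\theta=\theta_1-2$ elsewhere. Then $\theta=r^{-2}\theta_0$ near $0$, and $\theta=\theta_1-2$ outside $B_3$. So $\theta$ shows that $B_{2r}$ is round.
\end{proof}

\begin{cor}\label{cor:round}
If $g$ is $\eps$-flat with $R\ge0$ on $B_1$, then every ball $B(a,s)$ with $|a|+4s\le0.9$ is round.
\end{cor}

\begin{proof}
For $s$ below some threshold depending on $g$, take $\theta=|x-a|^2$. If $|o|+8r\le0.9$, then the balls $B(a,s)$ with $|a-o|\le4r$ and $s\le r$ all satisfy $|a|+4s\le0.9$. So Proposition \ref{prop:double} doubles the threshold, and we may repeat.
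\end{proof}

\section{Proofs of Theorems \ref{thm:closed} and \ref{thm:uniform}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:uniform} for $K=0$]
By Corollary \ref{cor:round}, the results of \S\ref{sec:scale} apply with $r=1/10$. We work in the units of that section, and let $\rho_0$ be $40$ such units. We prove the theorem for any $\rho\le\rho_0$.

Every geodesic in $B_{2\rho}$ is straight, and every straight geodesic with ends in $B_\rho$ lies in $B_{2\rho}$. So $E$ is the function studied in \S\ref{sec:scale}, and Parts 1 and 2 have been proved there.

Each half of a straight geodesic has at most $0.51$ times its chord. This gives the H\"older bound for minimizers. Now let $x,x',z\in B_\rho$, with $0<d=|x-x'|\le1$. Choose $T=2^k$ with $\frac12d^{-1/2}<T\le d^{-1/2}$. By Lemma \ref{lem:straight}, a minimizer $\sigma$ from $x$ to $x'$ extends to $[0,T]$, with chord at most $2.1^kd\le1$. The function $E(z,\sigma(t))-E(x,x')t^2$ is concave on $[0,T]$. Comparing its values at $0$, $1$ and $T$,
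\[
E(z,x')\ge E(z,x)-O(1/T)-O(d^2T)\ge E(z,x)-O(\sqrt d\,).
\]
Exchanging $x$ and $x'$ completes the proof of Part 3.
\end{proof}

To treat $K\ne0$ we use the cone
\[
\hat g=K^{-1}dt^2+t^2g=\sgn(K)\,ds^2+t^2g,\qquad t=1+\sqrt{|K|}\,s .
\]
By the warped product formulas \cite[Ch.~7]{ON}, $\hat R(v,w,v,w)$ is $t^2$ times the difference of the two sides of \eqref{eq:def}, evaluated on the projections of $v$ and $w$. So $\hat g$ satisfies $R\ge0$ if and only if $g$ satisfies $R\ge K$.

Over a geodesic $\gamma$ of $g$, the points $(t,\gamma(\tau))$ form a totally geodesic sector. Its affine coordinates are $t\,y(\tau)$, for the solutions $y$ of $y''+KE(\gamma)y=0$. The geodesics of $\hat g$ are the straight lines in these sectors. A line from $(t_1,\gamma(0))$ to $(t_2,\gamma(1))$ exists if and only if $KE(\gamma)<\pi^2$, and its energy is
\begin{equation}\label{eq:cone}
K^{-1}(t_1-t_2)^2+2t_1t_2\md_KE(\gamma).
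\end{equation}
Note that $\md_KE$ is increasing in $E$ where $KE<\pi^2$.

\begin{proof}[Proof of Theorem \ref{thm:uniform} for $K\ne0$]
In the coordinates $(s,x)$, the metric $\hat g$ is $O(\sqrt\eps)$-flat on the unit ball of $\R^{n+1}$. For small $\eps$, the case $K=0$ provides a function $\hat E$ on the ball of radius $\rho_0$. Put $\rho=\rho_0/4$. We use this value of $\rho$ for $K=0$ as well.

Let $\gamma$ be a geodesic in $B_{2\rho}$ with $|E(\gamma)|\le1$. Any line over $\gamma$ whose ends satisfy $|s|\le\rho$ stays in $|s|\le\rho+O(\sqrt\eps)$, so it competes in the definition of $\hat E$. In particular $E(\gamma)=-1$ is impossible, by \eqref{eq:cone} and Part 1 for $\hat E$. Passing to subsegments, $E(\gamma)<-1$ is impossible as well.

Conversely, let $x,y\in B_\rho$ and $|s_1|,|s_2|\le\rho$. A minimizer for $\hat E$ from $(s_1,x)$ to $(s_2,y)$ is straight, so it projects to a geodesic $\gamma$ in $B_{2\rho}$. By \eqref{eq:cone} and Part 1 for $\hat E$, we have $|E(\gamma)|\le1$. Therefore $E(x,y)$ is attained, and
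\begin{equation}\label{eq:Ehat}
\hat E\big((s_1,x),(s_2,y)\big)=K^{-1}(t_1-t_2)^2+2t_1t_2\md_KE(x,y).
\end{equation}
Minimizers for $g$ are the projections of minimizers for $\hat g$, up to uniformly bi-Lipschitz changes of parameter. So Part 3 follows from the case $K=0$, and Part 1 follows from \eqref{eq:minmax} for $\hat E$.

For Part 2, take $t_1=1$ in \eqref{eq:Ehat}. The function
\[
\frac{t^2+1}{2K}+t\Big(\md_KE(z,\cdot)-\frac1K\Big)
\]
is $1$-concave for $\hat g$, and its first term has Hessian $\hat g$. So over a geodesic $\sigma$, the function $t\,(f(\tau)-1/K)$ is locally concave in the affine coordinates of the sector. This means that $(f-1/K)''+KE(\sigma)(f-1/K)\le0$, which is \eqref{eq:comp}.
\end{proof}

The min-max formula determines a function from its behavior near the diagonal.

\begin{lem}\label{lem:unique}
Suppose that $E=\cS E$, $E'=\cS E'$ and $|E-E'|\le A|x-y|^3$ for all pairs whose ball $B_{xy}$ lies in a given set. Then $E=E'$ for these pairs.
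\end{lem}

\begin{proof}
The best constant $A$ satisfies $A\le4(0.58)^3A$, and $4(0.58)^3<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limits}]
By Part 3 of Theorem \ref{thm:uniform}, the $E_i$ subconverge uniformly. So do minimizers between given points of $B_{\rho/2}$, and these stay in a compact subset of $B_\rho$. Subsegments of minimizers are minimizers, by Lemma \ref{lem:super}, symmetry and \eqref{eq:Ehat}. Inequality \eqref{eq:comp} passes to uniform limits. Hence the limit curves are segments.

Since $KE(\sigma)<\pi^2$, inequality \eqref{eq:comp} gives $f(t)\ge\alpha f(0)+\beta f(1)+\omega$. Here $\alpha,\beta\ge0$ and $\omega$ depend only on $t$, $K$ and $E(\sigma)$, and equality holds in the model spaces. Given points on two sides of a triangle, apply this along the first side, with $z$ the given point of the second. Then apply it along the second side, with $z$ each end of the first. This bounds $\md_KE$ of the two points from below by an expression in the sidelengths. On the model triangle \cite[Lemma 2.1]{AB} the bound is an equality, so the triangle comparison follows.

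For the last assertion we may assume $K=0$, by \eqref{eq:Ehat}. Let $E$ be any subsequential limit on $B_{\rho_0}$. Then $E=\cS E$ for pairs with $B_{xy}\subset B_{\rho_0}$, and these include all pairs in $B_\rho$. Let $L$ be a Lipschitz constant for $g$. Applying \eqref{eq:frozen} to $g_i$, with $Q_1=g_{\bar m}$, we get in the limit
\begin{equation}\label{eq:cubic}
|E(x,y)-g_{\bar m}(y-x,y-x)|\le2L|x-y|^3 .
\end{equation}
By Lemma \ref{lem:unique}, any two such limits agree on $B_\rho$, even if they come from different sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By changing the sign of the metrics and passing to cones, we may assume that the bound is $R\ge0$. Fix a point. After a linear change of coordinates at that point and a rescaling, $g$ and all but finitely many $g_i$ are $\eps$-flat on $B_1$. Let $E$ be a subsequential limit of the $E_i$ on $B_{\rho_0}$. It satisfies $E=\cS E$ and \eqref{eq:cubic}.

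Let $e$ be the local function of \S\ref{sec:prelim} for the metric $g$. For $x,y$ near $0$, the function $\frac12(e(x,\cdot)+e(\cdot,y))$ is a saddle on the box about $\bar m$ that defines $\cS$, since its derivative at $\bar m$ is $O(|x-y|^2)$. Its critical point is the $g$-midpoint of $x$ and $y$. By the Saddle Lemma, $\cS e=e$. Also $2e$ satisfies \eqref{eq:cubic} with some constant. By Lemma \ref{lem:unique}, $E=2e$ near $0$.

For $x,y$ near $0$, the midpoints of $g_i$-minimizers from $x$ to $y$ subconverge to a point $m$ near $0$. For all $z$ near $0$,
\begin{equation}\label{eq:mid}
e(z,m)\ge\tfrac12e(z,x)+\tfrac12e(z,y)-\tfrac14e(x,y),
\end{equation}
with equality at $z=x$. Differentiating in $z$ at $x$ gives $\log_xm=\frac12\log_xy$. So $m$ is the $g$-midpoint, and \eqref{eq:mid} implies $\Hess e(z,\cdot)\le g$ near $0$. On the other hand, at the point $\exp_0(sv)$, for $w$ parallel along the radial geodesic,
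\[
\Hess e(0,\cdot)(w,w)=w^2-\tfrac13s^2R(v,w,v,w)+O(s^3).
\]
Hence $R(v,w,v,w)\ge0$ for all $v,w$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{examp}[Big bang spaces of any index]
Let $B\subset\R^q$ be open and convex. Let $f>0$ be smooth and concave on $B$, tending to $0$ at each boundary point. Let $F$ be a complete connected Riemannian manifold, and suppose that $g=-|db|^2+f^2g_F$ satisfies $R\ge0$. This holds, for example, if $F$ has nonnegative curvature \cite[Proposition 7.1]{AB}. For $q=1$ these spaces include the Friedmann models, which are geodesically incomplete.

There is a gauge at every point. For a function $\theta$ on $B$, with Euclidean derivatives on the right,
\[
g+\Hess\theta=(D^2\theta-I)+f\,(f-D\theta\cdot Df)\,g_F .
\]
Given $b_0\in B$, let $\chi$ be a smooth convex nonincreasing function on $(0,\infty)$ that vanishes near $f(b_0)$ and tends to $\infty$ at $0$. Put
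\[
\theta(b)=\tfrac12|b-b_0|^2+\mu\big(\sqrt{1+|b-b_0|^2}-1\big)+\chi(f(b)).
\]
Then $D^2\theta>I$ for $\mu>0$. Concavity of $f$ gives
\[
(b-b_0)\cdot Df(b)\le f(b)-f(b_0)\le|Df(b_0)|\,|b-b_0| .
\]
So $D\theta\cdot Df\le f-f(b_0)+\mu|Df(b_0)|$, which is less than $f$ for small $\mu$. This proves (G2). If $\theta$ is bounded along a geodesic, then its projection to $B$ stays in a compact set. Conservation of the energy and of $f^2|x'|_F$, where $x$ is the projection to $F$, then bounds its speed. This proves (G3).

By Theorem \ref{thm:global}, any two points of these spaces are joined by a minimizer, and all triangles of minimizers satisfy the comparison with flat models.
\end{examp}

\begin{examp}[Convex hypersurfaces]
Let $\phi$ be a smooth convex function on $\R^n$ with $|D\phi|^2\le\eps$. Its graph carries the $\eps$-flat metric $Q+d\phi^2$. The normal is spacelike and the second fundamental form is semidefinite, so $R\ge0$ by the Gauss equation. The hypotheses of Theorem \ref{thm:uniform} are satisfied at every scale, so its conclusions hold on the whole graph.

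For $p\ge2$ and $\phi=\sqrt{\eps(\lambda^2+|x^+|^2)}$, the graph is the product of a rounded Riemannian cone with a flat factor. As $\lambda\to0$, pairs of points joined by several geodesics accumulate at the origin. So normal neighborhoods have no uniform size in Theorem \ref{thm:uniform}.

Finally, let $\phi$ be any convex function with Lipschitz constant $\sqrt\eps$, and apply Corollary \ref{cor:limits} to its mollifications. This puts on the graph of $\phi$ a signed distance with curvature bounded below by $0$. In particular, convex polyhedral hypersurfaces of small slope give singular examples in every signature.
\end{examp}

\end{document}
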